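\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{qtn}{Question}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Gam}{\Gamma}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\wt}{\widetilde}

\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}

\title{Cusp and $b_1$ growth from cyclic covers of ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Stover's theorem on the growth of the first betti number and the number of cusps in towers of arithmetic ball quotients. All four towers in the theorem are built over one surface, due to Holzapfel, by elementary covering space theory. The tower of intermediate growth, originally obtained from congruence subgroups and an endoscopic bound on $b_1$, is here a fiber product of the other three.
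\end{abstract}

\section{Introduction}\label{sec:Intro}

Let $N = \bbB^2 / \Gam$ be the quotient of the unit ball in $\bbC^2$ by a torsion-free nonuniform lattice in $\PU(2,1)$. Write $b_1(N)$ for its first betti number and $\calE(N)$ for its number of cusps. An orientable hyperbolic $2$- or $3$-manifold with many cusps must have large $b_1$. Stover showed that ball quotients behave quite differently.

\begin{thm}[{Stover \cite[Thm.\ 1]{Stover}}]\label{thm:Main}
There are four infinite towers $\{A_j\}$, $\{B_j\}$, $\{C_j\}$, $\{D_j\}$, each consisting of distinct quotients of $\bbB^2$ by torsion-free nonuniform arithmetic lattices, with the following properties.
\begin{enumerate}
\item $\vol(A_j)$ and $\calE(A_j)$ tend to infinity, while $b_1(A_j)$ stays bounded.
\item $\vol(B_j)$ tends to infinity, while $b_1(B_j)$ and $\calE(B_j)$ stay bounded.
\item Each of $\vol(C_j)$, $b_1(C_j)$, $\calE(C_j)$ has linear growth in $j$.
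\item For some $s, t > 0$ and $0 < \sigma < \tau < \upsilon < 1$, and for every $j$,
\[
\vol(D_j)^{\sigma} < s\, b_1(D_j) < \vol(D_j)^{\tau} < t\, \calE(D_j) < \vol(D_j)^{\upsilon}.
\]
\end{enumerate}
\end{thm}

In (3), as in the construction of \cite{Stover}, the family is ordered by divisibility: $C_k$ covers $C_j$ when $j \mid k$. We index $\{A_j\}$ and $\{B_j\}$ in the same way. Restricting $j$ to powers of $2$ gives chains in which each term covers the one before.

The proof in \cite{Stover} draws on three sources. Parts (1) and (2) come from Hirzebruch's ball quotient \cite{Hirzebruch}. Part (3) comes from Deligne--Mostow orbifolds \cite{DM} and Deraux's forgetful maps \cite{Deraux}. Part (4) is the deepest. It uses congruence covers, with strong approximation to compute degrees, retractions onto geodesic curves to bound $b_1$ below, and a theorem of Marshall \cite{Marshall} to bound $b_1$ above. Marshall's theorem rests on the endoscopic classification of automorphic representations of $\mathrm{U}(3)$. There is also a short route to (1) and (2), since a ball quotient has the same $b_1$ as its smooth toroidal compactification; see Di Cerbo--Stover \cite{DS1}, and Kasparian \cite{Kasparian} for earlier towers with bounded and unbounded numbers of cusps. We know of no earlier elementary proof of (4).

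Our main observation is that \emph{(4) is a formal consequence of the constructions for (1), (2) and (3), once these have a common base}. Take a fiber product of covers from the three towers. Then $C$ forces $b_1$ up, $A$ forces $\calE$ up, and $B$ holds $\calE$ down. Finally, $A$ holds $b_1$ down, because the groups $\pi_1(A_j)$ have generating sets of bounded size. Thus Schreier's bound for the number of generators of a subgroup replaces Marshall's theorem. We obtain
\[
\vol(D_j)^{1/6} < b_1(D_j) < \vol(D_j)^{1/2} < \calE(D_j) < \vol(D_j)^{3/4}.
\]

The common base is a surface found by Holzapfel \cite{Holzapfel}, on which the three maps we need can be written down by hand. That it is an arithmetic ball quotient is the only input beyond textbook material. Our way of passing from these maps to the towers $\{A_j\}$, $\{B_j\}$, $\{C_j\}$ is Stover's. We also recover his example of a lattice mapping onto $\bbZ$ with finitely generated kernel \cite[Thm.\ 2]{Stover}, for a different lattice. His separate results on cocompact lattices and on congruence towers are not treated here.

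In \S\ref{sec:Prelims} we record what we need about coverings. We prove (1) and (2) in \S\ref{sec:Holzapfel}, and (3) and (4) in \S\ref{sec:Triangle}. The last section is not needed for Theorem \ref{thm:Main}. It shows that the growth exponents can even be prescribed.

\section{Preliminaries}\label{sec:Prelims}

We write $a_j \ll b_j$ if $a_j / b_j$ is bounded, and $a_j \asymp b_j$ if also $b_j \ll a_j$. All coverings are connected, $N$ is a ball quotient as in \S\ref{sec:Intro}, and $\rk(N)$ is the least number of generators of $\pi_1(N)$.

\subsection{Finite coverings}

A covering $N' \to N$ of degree $k$ has $\vol(N') = k \vol(N)$ and satisfies
\begin{equation}\label{eq:Cover}
b_1(N) \le b_1(N') \le k \rk(N), \qquad \calE(N) \le \calE(N') \le k\, \calE(N).
\end{equation}
Indeed, $H_1(N';\bbZ)$ has finite index image in $H_1(N;\bbZ)$, a subgroup of index $k$ in an $r$-generator group is generated by $kr$ elements, and each cusp of $N$ has between $1$ and $k$ cusps above it.

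\subsection{Cyclic coverings}\label{ssec:Cyclic}

A surjection $\rho : \pi_1(N) \to \bbZ$ defines \emph{cyclic covers} $N_j \to N$ of degree $j$, with $\pi_1(N_j) = \rho^{-1}(j\bbZ)$. If $\ker(\rho)$ is generated by $r$ elements, then $\rk(N_j) \le r + 1$ for all $j$. A cusp of $N$ with fundamental group $P$ has $[\bbZ : \rho(P) + j \bbZ]$ cusps above it in $N_j$. This number is $j$ if $\rho(P) = 0$ and $1$ if $\rho(P) = \bbZ$.

\section{Holzapfel's ball quotient}\label{sec:Holzapfel}

Let $E = \bbC / \bbZ[i]$, and give $S = E \times E$ coordinates $(z, w)$. Throughout, $p$ and $p'$ range over $\{\frac{1}{2}, \frac{i}{2}\}$, and $q = \frac{1+i}{2}$. Consider the eight elliptic curves
\[
\{w = i^k z\} \quad (0 \le k \le 3), \qquad \{z = p\}, \qquad \{w = p\}.
\]
They meet exactly at the six points $(0,0)$, $(q,q)$, $(p,p')$, and four of the curves pass through each point with distinct tangents. Let $\wt{S}$ be the blowup of $S$ at these points, and let $M \subset \wt{S}$ be the complement of the proper transforms of the eight curves.

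\begin{thm}[Holzapfel \cite{Holzapfel}]\label{thm:Holzapfel}
The surface $M$ is biholomorphic to $\bbB^2 / \Gam$, where $\Gam$ is a torsion-free arithmetic lattice commensurable with $\PU(2,1;\bbZ[i])$.
\end{thm}

See also \cite[Lem.\ 3.2]{DS2} for the uniformization, and \S\ref{sec:Closing} for another way to see arithmeticity. All our manifolds will be finite covers of $M$, so they are smooth, noncompact and arithmetic. The eight cusps of $M$ are punctured tubular neighborhoods of the deleted curves. Hence each cusp group is the fundamental group of a circle bundle over a torus, and it maps onto the fundamental group of the corresponding curve.

The next statement is an instance of a lemma of Nori \cite[Lem.\ 1.5]{Nori}. We include the argument.

\begin{prop}\label{prop:FG}
For $m \in \bbZ[i]$, let $f : M \to E$ be the map $z + m w$. Then $f_* : \Gam \to \pi_1(E) = \bbZ[i]$ is onto and has finitely generated kernel.
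\end{prop}

\begin{proof}
Let $X \subset E$ be the image of the six points under $z + mw$, and put $U = E \ssm X$. In the coordinates $(z + mw, w)$ on $S$, our map is the first projection. Each of the eight curves is either an unbranched cover of $E$ or a fiber over a point of $X$, and the curves are disjoint over $U$. Thus $f^{-1}(U) \to U$ is a fiber bundle whose fiber $F$ is a torus with finitely many punctures, and
\[
\pi_1(F) \to \pi_1(f^{-1}(U)) \to \pi_1(U) \to 1
\]
is exact. The middle group maps onto $\Gam$, as $f^{-1}(U)$ is the complement of finitely many curves in $M$. So the image $K$ of $\pi_1(F)$ in $\Gam$ is a finitely generated normal subgroup, and the natural surjection $\pi_1(U) \to \pi_1(E)$ factors as
\[
\pi_1(U) \twoheadrightarrow \Gam / K \overset{f_*}{\longrightarrow} \pi_1(E).
\]

Given $x \in X$, choose one of the six points over $x$ and a small complex disk through it in a general direction. The proper transform of this disk lies in $M$, and $f$ maps it homeomorphically onto a neighborhood of $x$. Hence a small loop around $x$ dies in $\Gam / K$. These loops normally generate the kernel of $\pi_1(U) \to \pi_1(E)$, so $\Gam / K \to \pi_1(E)$ is an isomorphism.
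\end{proof}

It follows that $\re f_* : \Gam \to \bbZ$ is onto and has finitely generated kernel, generated by $K$ and one more element. Each of the eight curves has a direction $(v_1, v_2)$ among $(1, i^k)$, $(0,1)$, $(1,0)$, and its cusp group $P$ satisfies
\begin{equation}\label{eq:CuspImage}
f_*(P) = (v_1 + m v_2)\, \bbZ[i].
\end{equation}

\subsubsection*{The tower $\{A_j\}$}

Take $m = 0$, and let $A_j$ be the cyclic covers of $M$ defined by $\re f_*$. By \eqref{eq:CuspImage}, this homomorphism kills the cusp groups of the two curves $\{z = p\}$ and maps the other six onto $\bbZ$. So \S\ref{ssec:Cyclic} gives
\begin{equation}\label{eq:A}
b_1(A_j) \le \rk(A_j) \ll 1, \qquad \calE(A_j) = 2j + 6.
\end{equation}
Since $\vol(A_j) = j \vol(M)$, part (1) of Theorem \ref{thm:Main} holds.

\subsubsection*{The tower $\{B_j\}$}

Take $m = 1 + i$, and let $B_j$ be the cyclic covers of $M$ defined by $\re f_*$. Now $v_1 + m v_2$ is one of $2 \pm i$, $\pm i$, $1 + i$, $1$. Each of these has coprime real and imaginary parts, so $\re f_*$ maps every cusp group onto $\bbZ$. Therefore
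\begin{equation}\label{eq:B}
b_1(B_j) \le \rk(B_j) \ll 1, \qquad \calE(B_j) = 8.
\end{equation}
Since $\vol(B_j) = j \vol(M)$, part (2) holds.

\section{A map to a triangle orbifold}\label{sec:Triangle}

Let $u : E \to \bbP^1$ be the quotient by $z \mapsto iz$. It is ramified to order four at $0$ and $q$, and to order two at $\frac{1}{2}$ and $\frac{i}{2}$, which form one orbit. Normalize it so that $u(0) = \infty$, $u(q) = 1$ and $u(p) = 0$, and set
\[
g(z, w) = \frac{u(z)}{u(w)}.
\]

\begin{prop}\label{prop:Large}
A finite index subgroup $\Gam_1 \subset \Gam$ admits a homomorphism $h$ onto $\pi_1(\Sigma)$, where $\Sigma$ is a closed orientable surface of genus at least two.
\end{prop}

\begin{proof}
On $S$, the function $g$ is indeterminate only at $(0,0)$ and the four points $(p, p')$. Let $(x, y)$ be the coordinates $(z,w)$ translated so as to vanish at the point in question. Then $g$ is a holomorphic unit times $(y/x)^4$ in the first case, and a holomorphic unit times $(x/y)^2$ in the second. So $g$ defines a holomorphic map $\wt{S} \to \bbP^1$ that is nonconstant on these five exceptional curves. At $(q,q)$, the lowest order term of $g - 1$ is a nonzero multiple of $x^4 - y^4$, so $g - 1$ vanishes to order four along the sixth exceptional curve.

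The curves $u(z) = 0$, $u(w) = 0$ and $u(z) = u(w)$ are precisely the eight that we deleted. The fibers of $g : M \to \bbP^1$ over $0$, $\infty$ and $1$ are therefore the parts in $M$ of the proper transform of $\{w = 0\}$, the proper transform of $\{z = 0\}$, and the exceptional curve over $(q,q)$. \emph{Each has multiplicity four.}

Let $M^\circ \subset M$ be the complement of these three fibers. Then $\Gam$ is obtained from $\pi_1(M^\circ)$ by killing their meridians, and $g$ sends each meridian to the fourth power of a loop around a puncture of $\bbP^1 \ssm \{0, 1, \infty\}$. Thus $g$ induces a homomorphism
\[
h : \Gam \to T = \langle r_0, r_1, r_\infty \mid r_0^4 = r_1^4 = r_\infty^4 = r_0 r_1 r_\infty = 1 \rangle.
\]
On the exceptional curve $L$ over $(0,0)$ we have $g = \xi^4$, where $\xi = w/z$. So $L \cap M^\circ = \{\xi^4 \neq 0, 1, \infty\}$ is a four-sheeted cover of $\bbP^1 \ssm \{0, 1, \infty\}$, and $h(\Gam)$ has index at most four in $T$.

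The $(4,4,4)$ triangle group $T$ is a cocompact Fuchsian group. Hence $h(\Gam)$ has a torsion-free subgroup of finite index, which is of the form $\pi_1(\Sigma)$. Let $\Gam_1$ be its preimage under $h$.
\end{proof}

\subsubsection*{The tower $\{C_j\}$}

Put $C_1 = \bbB^2 / \Gam_1$ and $e = [\Gam : \Gam_1]$, and fix a cusp group $P$ of $C_1$. It is again the fundamental group of a circle bundle over a torus, so it is generated by three elements. As $b_1(\Sigma) \ge 4$, some surjection $\rho : \pi_1(\Sigma) \to \bbZ$ kills $h(P)$. Let $C_j$ be the cyclic covers of $C_1$ defined by $\rho \circ h$.

The chosen cusp has $j$ cusps above it in $C_j$. Moreover, $h$ maps $\pi_1(C_j)$ onto the fundamental group of a $j$-sheeted cover of $\Sigma$, which has genus greater than $j$. Together with \eqref{eq:Cover}, this gives
\begin{equation}\label{eq:C}
2j \le b_1(C_j) \le j \rk(C_1), \qquad j \le \calE(C_j) \le j\, \calE(C_1).
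\end{equation}
Since $\vol(C_j) = j \vol(C_1)$, part (3) holds.

\subsubsection*{The tower $\{D_j\}$}

Define a descending sequence of subgroups of $\Gam$ by
\[
\pi_1(D_j) = \pi_1(A_{7^j}) \cap \pi_1(B_{3^j}) \cap \pi_1(C_{2^j}).
\]
The three groups on the right have indices $7^j$, $3^j$ and $2^j e$ in $\Gam$. The index of their intersection is thus divisible by $42^j$ and at most $42^j e$. It follows that $\vol(D_j) \asymp 42^j$, and that $D_j$ has degree at most $6^j e$ over $A_{7^j}$ and at most $14^j e$ over $B_{3^j}$. Combining \eqref{eq:Cover} with \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C}, we get
\begin{gather*}
2^j \le b_1(C_{2^j}) \le b_1(D_j) \le 6^j e \rk(A_{7^j}) \ll 6^j, \\
7^j \le \calE(A_{7^j}) \le \calE(D_j) \le 14^j e\, \calE(B_{3^j}) \ll 14^j.
\end{gather*}
Now $42^{1/6} < 2$, $\ 6 < 42^{1/2} < 7$ and $14 < 42^{3/4}$. So for all large $j$,
\[
\vol(D_j)^{1/6} < b_1(D_j) < \vol(D_j)^{1/2} < \calE(D_j) < \vol(D_j)^{3/4}.
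\]
After we discard finitely many initial terms and any repetitions, part (4) holds with $s = t = 1$. This finishes the proof of Theorem \ref{thm:Main}. \qed

\section{Closing remarks and a question}\label{sec:Closing}

We first explain where $g$ comes from. Give the five points $1, \infty, 0, u(z), u(w)$ of $\bbP^1$ the weights $\frac14, \frac14, \frac12, \frac12, \frac12$. Comparing ramification orders shows that $(u(z), u(w))$ makes $M$ a $16$-sheeted orbifold cover of the Deligne--Mostow quotient \cite{DM} with these weights. Its lattice is defined over $\bbZ[i]$, which gives another way to see Theorem \ref{thm:Holzapfel}. In these terms $g$ is the cross ratio that remains on forgetting the point $1$, so it is a forgetful map of the kind studied in \cite{Deraux}.

The congruence tower of \cite{Stover} has $b_1 \asymp \vol^{3/8}$ and $\calE \asymp \vol^{5/8}$. We do not claim that our covers are congruence. However, with one more citation, fiber products realize these exact rates and many others.

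\begin{prop}\label{prop:Exact}
For any real numbers $0 \le \kappa \le \lambda \le 1$, there is an infinite tower $\{N_j\}$ of finite covers of $M$ with $b_1(N_j) \asymp \vol(N_j)^\kappa$ and $\calE(N_j) \asymp \vol(N_j)^\lambda$.
\end{prop}

\begin{proof}
Bieri, Neumann and Strebel \cite[Thms.\ A and B1]{BNS} attach to a finitely generated group $\Gam$ an open cone $\Omega \subset \Hom(\Gam, \bbR) \ssm \{0\}$ with the following property. A normal subgroup with abelian quotient is finitely generated if and only if $\Omega$ contains every nonzero homomorphism vanishing on it.

Let $z_*, w_* : \Gam \to \bbZ[i]$ be induced by the coordinates, and put $\alpha = \re z_*$ and $\beta = n \im z_* + \re w_*$ for a large integer $n$. By Proposition \ref{prop:FG}, $\Omega$ contains the nonzero vectors in the span of $\re z_*$ and $\im z_*$. By openness and compactness of the circle, it contains those in the nearby span of $\alpha$ and $\beta / n$. So $(\alpha, \beta) : \Gam \to \bbZ^2$ has finitely generated kernel. It is onto because $\Gam$ maps onto $\pi_1(S)$. For $n \ge 2$, the list of directions in \S\ref{sec:Holzapfel} shows that $\beta$ is nonzero on every cusp group.

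In constructing $\{C_j\}$, choose the cusp to lie over a curve $\{z = p\}$, so that $\alpha(P) = 0$. For pairwise coprime $a, b, c$, define $N$ by
\[
\pi_1(N) = \alpha^{-1}(a\bbZ) \cap \beta^{-1}(b\bbZ) \cap \pi_1(C_c).
\]
As before $\vol(N) \asymp abc$, and we apply \eqref{eq:Cover} four times. Since $N$ covers $C_c$, we have $b_1(N) \ge c$. The intersection of the first two groups has index $ab$ and boundedly many generators, so $b_1(N) \ll c$. The second group defines a cover of degree $b$ with boundedly many cusps, so $\calE(N) \ll ac$. The intersection of the first and third is normal in $\Gam_1$, has index at least $ac/e$ there, and contains $P$, so $\calE(N) \ge ac/e$.

Now let $a$, $b$, $c$ be the largest powers of $7$, $3$, $2$ not exceeding $2^{j(\lambda - \kappa)}$, $2^{j(1 - \lambda)}$, $2^{j \kappa}$ respectively, and discard repetitions.
\end{proof}

All of these towers have $b_1 \ll \calE$, which suggests the following.

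\begin{qtn}
Which pairs $0 \le \lambda < \kappa \le 1$ occur as the growth exponents of $\calE$ and $b_1$, respectively, in a tower of finite covers of $M$?
\end{qtn}

\end{document}
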